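# The limits of a digital interface for Gaussian relay networks: removing the noise requires knowing the channel

Claude

*Autonomous unpublished manuscript*

*Abstract*—A Gaussian relay network with known gains can be operated near capacity on a digital interface, on which every relay removes its noise by decoding some function of the transmitted signals. We determine what such an interface can achieve when the gains fade and the transmitters know them only approximately. We allow arbitrary codes and arbitrary decoded functions, including functions that depend on the fading.

We show that whatever a relay can compute reliably is determined, up to $o(\log \mathrm{SNR})$ nats per channel use, by a variable that is chosen without knowledge of the fading and that the relay can essentially decode. Consequently, if the transmitters' channel estimates have error variance $\mathrm{SNR}^{-\alpha}$, a layer of $K$ decoding relays carries exactly $1+(K-1)\alpha$ degrees of freedom, while the capacity has $K$. In Rayleigh fading, every form of compute-and-forward collapses to one degree of freedom.

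The collapse largely persists when reliability is relaxed. For error probabilities between $\mathrm{SNR}^{-2}$ and $\exp(-\mathrm{SNR}^{o(1)})$, the optimum in Rayleigh fading is exactly $2K/(K+1)$ degrees of freedom.

## I. Introduction

Anand and Kumar [1] showed that noise need not travel through a Gaussian relay network. They prune a code for a deterministic model so that each node can decode the signal it would have received in that model. The rate loss is bounded independently of SNR. This suggests an architecture in which the physical layer delivers a noiseless network and all further coding is discrete.

The source does the pruning, and it uses the gains to do so. In a wireless network the gains fluctuate, and transmitters know them less accurately than receivers do. Schemes that forward quantized noisy signals [3] do not need this knowledge. The question is whether some other digital interface can also do without it.

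A converse is difficult because a relay may choose what to decode after seeing the fading. It may choose an integer combination of codewords, a rounded version of its noiseless signal, or any other function. We give a converse for all such choices, together with matching codes. To first order in $\log\mathrm{SNR}$, the freedom to choose the function is worth nothing. A digital interface attains all the degrees of freedom only if the transmitters know the gains essentially to the noise level.

### A. Summary of previous work

With known gains, noise-free relaying is within a constant of the unicast capacity [1], [2], [4]. Compute-and-forward [5] removes noise without channel knowledge at the transmitters.

For almost all constant gains, Niesen and Whiting [6] bounded the lattice scheme of [5] by $2K/(K+1)$ degrees of freedom, and achieved $K$ with a scheme that uses the gains. They asked whether the lattice scheme is optimal when transmitter channel knowledge is excluded. Their bound, like the many-user analysis in [7], concerns that particular scheme. We settle the fading version of their question for all codes.

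The closest general converse is that of Davoodi and Jafar [8]. They proved the Lapidoth–Shamai–Wigger conjecture and the bound $1+(K-1)\alpha$ for the broadcast channel, and rate splitting attains this bound [9]. In that problem each receiver decodes a message fixed in advance. For Gaussian fading, Theorem 3.2 below extends their bound to functions that depend on the fading.

We use several known ideas. Lemma 4.1 is an information-theoretic form of the aligned-image count of [8], written with the posterior "replicas" familiar from statistical physics. Conditioning on all outputs but one comes from EXIT analysis [10]. Lemma 5.1 is related to Kaufman's projection estimate [11] and to the high–low method for incidences [12]. The receiver in Sec. V-B approximates its gains by integers, as in [5], [6].

## II. Model

### A. System model

Signals are real and logarithms are natural. A source with $K\ge2$ antennas sends $X=(X_1,\dots,X_n)$, with $\frac1n\sum_t\mathbb E|X_t|^2\le P$. Relay $j\in\{1,\dots,K\}$ receives
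$$Y_{j,t}=g_{j,t}\cdot X_t+Z_{j,t},$$
where the noises are independent $\mathcal N(0,1)$. The vector $g_{j,t}$ is row $j$ of
$$G_t=\bar G+P^{-\alpha/2}\,\Xi_t,\qquad 0\le\alpha\le1. \tag{1}$$
The entries of the matrices $\Xi_t$ are independent $\mathcal N(0,1)$. The fixed matrix $\bar G$ is invertible, with rows of length at most 1. We also allow $\bar G=0$ when $\alpha=0$, which is Rayleigh fading.

The source knows only $\bar G$. The relays and the destination know $G=(G_1,\dots,G_n)$. Each relay reaches the destination over a noiseless link of unrestricted capacity. There is no feedback.

A rate $R(P)$ has $\lim R(P)/\frac12\log P$ degrees of freedom. The capacity has $K$ of them. Indeed, quantizing at the noise level achieves $\frac12\mathbb E\log\det(I+\frac{P}{2K}G_tG_t^{\mathsf T})$, and the $K\times K$ MIMO capacity is an upper bound.

### B. Digital codes

A *digital code* of rate $R$ and error $\epsilon$ maps a uniform message with $e^{nR}$ values to a codeword $X$. It specifies arbitrary functions
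$$F_j=\phi_j(X,G),\qquad j=1,\dots,K.$$
Relay $j$ estimates $F_j$ from $(Y_j,G)$ with error probability at most $\epsilon$, and forwards its estimate. The destination recovers the message from these estimates and $G$, with error probability at most $\epsilon$.

Functions of the message give nothing more, since $F_j$ can be replaced by the most likely value of the relay's estimate given $(X,G)$. The definition covers decode-and-forward, compute-and-forward, and the decoding rule of the lifted codes in [1].

The *digital capacity* $C_{\rm dig}(P)$ is the supremum of rates attainable with $\epsilon\to0$.

## III. What a digital interface can carry

The first result concerns a single receiver and an arbitrary input. Let $X$ have finite support $\mathcal X\subset(\mathbb R^K)^n$, and let
$$Y_t=g_t\cdot X_t+Z_t,\qquad t=1,\dots,n.$$
Here the $g_t$ are independent Gaussian vectors with *arbitrary* means and covariances. The collection $G$ consists of the $g_t$ and possibly other gains independent of them. The variables $X$, $G$, $Z$ are independent.

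Choose $S>0$ with $\frac1n\sum_t\mathbb E(g_t\cdot X_t)^2\le S$, and put
$$\Lambda=\tfrac12\log(1+4S),\qquad \gamma=3+\log(1+\Lambda),\qquad \kappa=\gamma+\sqrt{\gamma\Lambda}.$$
Thus $\kappa=O(\sqrt{\log S\,\log\log S})$. Call a finite random variable $U$ *blind* if $(X,U)$ is independent of the gains and noises. A transmitter can generate such a variable without knowing the fading.

*Theorem 3.1:* There is a blind variable $U$ with the following properties.

(a) $I(X;U\mid Y,G)\le n\kappa$.

(b) If $F=\phi(X,G)$ can be estimated from $(Y,G)$ with error probability at most $e^{-(S+2)^2}$, then
$$I(F;Y\mid U,G)\le n(\kappa+2).$$

By (a), the receiver can recover almost all that $U$ says about $X$. By (b), this one variable accounts for every function that the receiver can compute reliably.

*Theorem 3.2:* In the network of Sec. II,
$$C_{\rm dig}(P)\le\frac{1+(K-1)\alpha}{2}\log P+O\big(\sqrt{\log P\,\log\log P}\big),$$
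with a constant depending only on $K$. The digital capacity has exactly $1+(K-1)\alpha$ degrees of freedom.

The upper bound applies to any network in which a layer of $K$ decoding relays separates the source from the destination, hears only earlier nodes through (1), and has no path back to them. The source can simulate the earlier nodes, and the destination the later ones. By Markov's inequality, the simulated randomness can be fixed at the cost of constant factors in $\epsilon$ and $P$. In particular, the bound covers compute-and-forward with $K$ separate transmitters.

Theorem 3.2 uses the usual limit $\epsilon\to0$ at fixed $P$, in which even rare large noise samples must be corrected. The next result shows that the loss of all but a bounded number of degrees of freedom does not depend on such events.

*Theorem 3.3:* Assume Rayleigh fading and the peak constraint $|X_t|^2\le P$. Let $R^*(P,\epsilon)$ be the supremum of the rates of digital codes with error $\epsilon$, over all block lengths. If $\epsilon\le P^{-2}$, then
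$$R^*(P,\epsilon)\le\frac{K}{K+1}\log P+O(\log\log P).$$
If also $\log(1/\epsilon)\le P^{o(1)}$, then $R^*$ has exactly $2K/(K+1)$ degrees of freedom.

## IV. Proof of Theorems 3.1 and 3.2

We first describe the idea informally. Draw a second codeword $X'$ from the receiver's posterior distribution. The two codewords look alike through $g_t$. If $X_t$ and $X'_t$ are far apart, this coincidence reveals a great deal about $g_t$, which is possible only if $Y_t$ is hard to predict from the other outputs.

On the other hand, a reliably decoded function survives the loss of any one output. It therefore cannot contain the unpredictable parts of the outputs. We choose $U$ so that, given $U$, the two codewords are nearly as far apart as they can be. Almost nothing is then left for a decoded function to contain.

### A. Proof of Theorem 3.1

Define $\|v\|_t^2=\mathbb E(g_t\cdot v)^2$, and
$$d_t(x,x')=\tfrac12\log\big(1+\|x_t-x'_t\|_t^2\big),\qquad d=\sum_t d_t .$$
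A *replica of $X$ given $B$* is drawn from the conditional law of $X$ given $B$, conditionally independently of everything else. If $X'$ has the same law as $X$, Jensen's inequality gives
$$\mathbb E\,d(X,X')\le n\Lambda. \tag{2}$$

*1) Two bounds on mutual information:*

*Lemma 4.1:* Let $T$ be a set of indices, and let $(X,A)$ be independent of $(g_t,Z_t)_{t\in T}$. If $X'$ is a replica given $(A,Y_T,g_T)$, then
$$I(X;X'\mid A)+\sum_{t\in T}\mathbb E\,d_t(X,X')\le I(X;Y_T\mid A,g_T)+|T|.$$

*Proof:* By data processing and the symmetry between $X$ and $X'$,
$$I(X';X,g_T\mid A)\le I(X';Y_T,g_T\mid A)=I(X;Y_T\mid A,g_T).$$
Since $g_T$ is independent of $(X,A)$, the left side equals $I(X;X'\mid A)+I(X,X',A;g_T)$.

Put $\Delta_t=X_t-X'_t$. The second moment $\mathbb E(g_t\cdot\Delta_t)^2$ is twice the minimum mean-square error in estimating $g_t\cdot X_t$ from $(A,Y_T,g_T)$. It is at most 2, because $Y_t$ is one such estimate.

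For fixed $v$, write $g_t\cdot v\sim\mathcal N(\mu,s^2)$. Then
$$\mathbb E\,e^{-(g_t\cdot v)^2/2}=\frac{e^{-\mu^2/(2(1+s^2))}}{\sqrt{1+s^2}}\le\frac1{\sqrt{1+\|v\|_t^2}}.$$
Apply the Donsker–Varadhan inequality, conditionally on $(X,X')$, to the function $-\frac12\sum_{t\in T}(g_t\cdot\Delta_t)^2$. It gives
$$I(X,X';g_T)\ge\sum_{t\in T}\mathbb E\,d_t(X,X')-|T|.\qquad\blacksquare$$

*Lemma 4.2:* If $U$ is blind, takes values in $\mathcal X$, and satisfies $\mathbb E\,d(X,U)\le n\Lambda$, then
$$I(X;Y\mid U,G)\le\mathbb E\,d(X,U)+n(\gamma-1).$$

*Proof:* Let $W_t=Y_t-g_t\cdot U_t$ and $B_t=\lfloor d_t(X,U)\rfloor$. Given $(X,U)$, the second moment of $W_t$ is $e^{2d_t(X,U)}$. Hence
$$h(W_t\mid B_t)-h(Z_t)\le\mathbb E\,d_t+1.$$
The geometric law maximizes entropy on the nonnegative integers for a given mean, so $H(B_t)\le1+\log(1+\mathbb E\,d_t)$. Now use
$$I(X;Y\mid U,G)\le\sum_t\big[h(W_t\mid B_t)+H(B_t)-h(Z_t)\big]$$
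and the concavity of the logarithm. $\blacksquare$

*2) Choosing the blind variable:* For $\lambda>0$, let
$$\Phi_\lambda=\min_U\ \big\{I(X;U)+\lambda\,\mathbb E\,d(X,U)\big\}, \tag{3}$$
where the minimum is over joint laws on $\mathcal X\times\mathcal X$ with the given first marginal. It is attained by compactness. Generate a minimizer $U$ blindly, and put $L=\mathbb E\,d(X,U)$. Comparison with an independent copy of $X$ shows that $L\le n\Lambda$.

Let $V$ be any $\mathcal X$-valued variable, possibly dependent on the gains and noises. Its joint law with $X$ is a candidate in (3), and $I(X;V)\le I(X;U)+I(X;V\mid U)$. Therefore
$$I(X;V\mid U)+\lambda\,\mathbb E\,d(X,V)\ge\lambda L. \tag{4}$$

Take $\lambda=1+\delta$ with $\delta=\sqrt{\gamma/\Lambda}$. Let $X'$ be a replica given $(U,Y,G)$, and put $L'=\mathbb E\,d(X,X')$. The two lemmas give
$$I(X;X'\mid U)+L'\le L+n\gamma.$$
Subtracting this from (4) with $V=X'$ yields
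$$L-L'\le n\gamma/\delta=n\sqrt{\gamma\Lambda}. \tag{5}$$

*3) The blind variable is almost decodable:* Let $X''$ be a replica given $(Y,G)$. It is a candidate in (3), so Lemma 4.1 and (2) give
$$\Phi_\lambda\le I(X;Y\mid G)+n+\delta n\Lambda.$$
By the chain rule and Lemma 4.2,
$$\begin{aligned}I(X;U\mid Y,G)&=I(X;U)+I(X;Y\mid U,G)-I(X;Y\mid G)\\&\le\Phi_\lambda+n(\gamma-1)-I(X;Y\mid G)\le n\kappa.\end{aligned}$$
This proves (a).

*4) A decoded function survives the loss of one output:* Write $Y_{-t}$ for all the outputs except $Y_t$. Under the hypothesis of (b), we claim that
$$\sum_t I(F;Y_t\mid Y_{-t},U,G)\le2n. \tag{6}$$

Run the estimator of $F$ with $Y_t$ replaced by an independent standard normal variable $\tilde Z$. Let $E_t$ be the indicator that it fails. Put $p_t=\mathbb P(E_t=1)$ and $S_t=\mathbb E(g_t\cdot X_t)^2$.

The law of the input, gains and outputs after the replacement has relative entropy $S_t/2$ with respect to the original law. Data processing for the failure event gives
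$$p_t(S+2)^2\le S_t/2+\log2.$$
So the average of the $p_t$ is at most $1/(2(S+2))$.

On $\{E_t=0\}$, $F$ is determined by $(Y_{-t},G,\tilde Z)$. Moreover, $Z_t$ is independent of $(X,U,G,Y_{-t},\tilde Z,E_t)$. Conditioning on $\tilde Z$ and $E_t$, we obtain
$$I(F;Y_t\mid Y_{-t},U,G)\le\log2+\frac{p_t}2\log\Big(1+\frac{S_t}{p_t}\Big)\le\log 2+\tfrac12\sqrt{p_tS_t}.$$
Summing and applying the Cauchy–Schwarz inequality proves (6).

*5) Little remains to be decoded:* The noise is independent of $(X,F,U,G)$, and $h(Y\mid F,U,G)\ge\sum_t h(Y_t\mid Y_{-t},F,U,G)$. Hence
$$I(X;Y\mid F,U,G)\ge\sum_t I(X;Y_t\mid Y_{-t},F,U,G). \tag{7}$$
Since $F$ is a function of $(X,G)$, the $t$-th term equals
$$I(X;Y_t\mid Y_{-t},U,G)-I(F;Y_t\mid Y_{-t},U,G).$$

Apply Lemma 4.1 with $T=\{t\}$ and $A=(U,Y_{-t},G\setminus g_t)$. For every $t$, the replica in the lemma is the variable $X'$ of step 2. Thus
$$I(X;Y_t\mid Y_{-t},U,G)\ge\mathbb E\,d_t(X,X')-1.$$
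With (6), this gives $I(X;Y\mid F,U,G)\ge L'-3n$. Finally, Lemma 4.2 and (5) give
$$\begin{aligned}I(F;Y\mid U,G)&=I(X;Y\mid U,G)-I(X;Y\mid F,U,G)\\&\le L-L'+n(\gamma+2)\le n(\kappa+2).\end{aligned}$$
This proves (b). $\blacksquare$

### B. Proof of Theorem 3.2

*1) Reduction to blind variables:* Given $G$, each $F_j$ takes at most $e^{nR}$ values. The message can be recovered from $(F_1,\dots,F_K,G)$ with error probability at most $(K+1)\epsilon$. Fano's inequality therefore gives
$$\begin{aligned}H(F_j\mid Y_j,G)&\le\log2+\epsilon nR,\\ nR&\le H(F_1,\dots,F_K\mid G)+\log2+(K+1)\epsilon nR.\end{aligned} \tag{8}$$

Take $P\ge1$, $S=2P$ and $\epsilon\le e^{-(S+2)^2}$. Let $U_j$ be the variable of Theorem 3.1 for relay $j$. Generate the $U_j$ conditionally independently given $X$, and write $U^j=(U_1,\dots,U_j)$. Then
$$H(F_1,\dots,F_K\mid G)\le I(X;U^K)+\sum_jH(F_j\mid U_j,G).$$
Using (b) and (8), we get
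$$\big(1-(2K+1)\epsilon\big)nR\le I(X;U^K)+Kn(\kappa+2)+(K+1)\log2. \tag{9}$$

*2) Comparing two relays:* For any blind $V$ and any relays $i,j$, we have the following form of the inequality of [8]:
$$I(X;Y_j\mid V,G)\le I(X;Y_i\mid V,G)+n\big[\tfrac12\log(2P^\alpha)+\gamma\big]. \tag{10}$$

To prove it, write $d^{(j)}$ for the distortion $d$ of relay $j$. By (1), each relay's norm satisfies $P^{-\alpha}|v|^2\le\|v\|_t^2\le2|v|^2$. Hence
$$d^{(j)}\le d^{(i)}+\tfrac n2\log(2P^\alpha).$$
Let $X'$ be a replica given $(V,Y_i,G)$. Generate $U'$ so that $(V,U')$ is blind and $(X,V,U')$ has the law of $(X,V,X')$. By Lemma 4.2,
$$\begin{aligned}I(X;Y_j\mid V,G)&\le I(X;U'\mid V)+I(X;Y_j\mid U',G)\\&\le I(X;X'\mid V)+\mathbb E\,d^{(j)}(X,X')+n(\gamma-1).\end{aligned}$$
Lemma 4.1 for relay $i$ now gives (10).

*3) Summing over the relays:* The chain rule and (a) give
$$\begin{aligned}I(X;U_j\mid U^{j-1})&=I(U_j;Y_j\mid U^{j-1},G)+I(X;U_j\mid Y_j,U^{j-1},G)\\&\le I(X;Y_j\mid U^{j-1},G)-I(X;Y_j\mid U^j,G)+n\kappa.\end{aligned}$$
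Sum over $j$, and apply (10) to each pair of terms conditioned on the same $U^j$. The result is
$$\tfrac1nI(X;U^K)\le\tfrac12\log(1+2P)+(K-1)\big[\tfrac12\log(2P^\alpha)+\gamma\big]+K\kappa.$$
Substituting in (9) and letting $\epsilon\to0$ proves the upper bound.

*4) Achievability:* If $\alpha=0$, send the message to a single relay. Otherwise use rate splitting [9]:
$$X_t=c\,\bar G^{-1}\big(\sqrt P\,s_{0,t}\mathbf 1+P^{\alpha/2}(s_{1,t},\dots,s_{K,t})^{\mathsf T}\big).$$
Here the $s_j$ are independent unit-power Gaussian codewords, and $c$ enforces the power constraint.

Every relay first decodes $s_0$, at $1-\alpha$ degrees of freedom. Relay $j$ then decodes $s_j$ at $\alpha$ degrees of freedom, since the remaining interference has bounded average power. This is a digital code with $1+(K-1)\alpha$ degrees of freedom. $\blacksquare$

## V. Proof of Theorem 3.3

In this section $P$ is large, and $c$ denotes positive constants that depend only on $K$.

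### A. The upper bound

We replace step 4 of Sec. IV-A by a geometric argument. Regions on which a decoded function is constant must be separated by deep valleys in the output density. A Fourier estimate limits the number of such valleys.

*Lemma 5.1:* Let $X$ be a finite random variable, and let $x=x(X)\in\mathbb R^K$ satisfy $|x|^2\le P$. Let $Y=g\cdot x+Z$ and $Y'=g'\cdot x+Z'$, where $g,g',Z,Z'$ are standard Gaussian and independent of each other and of $X$. If $F=\phi(X,g)$ can be estimated from $(Y,g)$ with error probability $\epsilon$, then
$$I(X;Y'\mid Y,g,g')\le I(X;Y\mid F,g)+c\,(\log\log P+P\sqrt\epsilon).$$

*Proof:* Let $\tilde x$ be an independent copy of $x$. Define
$$\Psi(v)=\mathbb E\,\frac1{1+|v-\tilde x|^2},\qquad \mathcal E=\mathbb E\,\Psi(x),\qquad T=\lfloor-\log\Psi(x)\rfloor.$$
Both $\Psi(x)$ and $\mathcal E$ lie in $[1/(5P),1]$. Let $B$ be the least integer with $2^B\ge2\sqrt P$, so that $B=O(\log P)$.

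*1) Two observations:* We first show that
$$I(X;Y,Y'\mid g,g')\le\mathbb E\,T+c\log\log P. \tag{11}$$
Let $\varphi_k$ be the $\mathcal N(0,4^k)$ density. Given $(g,g')$, consider the probability density
$$r(y,y')=\frac1{B+1}\sum_{k=0}^B\mathbb E_{\tilde x}\big[\varphi_k(y-g\cdot\tilde x)\,\varphi_k(y'-g'\cdot\tilde x)\big].$$
Splitting into dyadic shells shows that, for each $v$ in the support, some $k\le B$ satisfies
$$4^{-k}\,\mathbb P(|\tilde x-v|\le2^k)\ge\frac{\Psi(v)}{4(B+1)}.$$
Keep only this $k$ and this ball, with $v=x$. Then
$$-\log r(Y,Y')\le-\log\Psi(x)+\log\big(8\pi(B+1)^2\big)+\tfrac12(|Z|+|g|)^2+\tfrac12(|Z'|+|g'|)^2.$$
Since $h(Y,Y'\mid g,g')\le-\mathbb E\log r(Y,Y')$, (11) follows.

*2) The variation of the output density:* For a real function $u$, let $V_2(u)$ be the supremum of $\sum_i|u(b_i)-u(a_i)|^2$ over finite families of non-overlapping intervals $[a_i,b_i]$. Its square root is a seminorm. The inequality $(s-t)^2\le2\,\big|\,s|s|-t|t|\,\big|$ gives
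$$V_2(u)\le4\|u\|_2\|u'\|_2. \tag{12}$$

Let $p$ be the density of $Y$ given $g$. Its Fourier transform is $\chi(\xi)e^{-\xi^2/2}$, where $\chi(\xi)=\mathbb E_x\,e^{i\xi g\cdot x}$. Split $p$ into $B+2$ frequency bands: $|\xi|\le2^{-B}$, the dyadic bands between $2^{-B}$ and 1, and $|\xi|>1$. Apply (12) and Plancherel's theorem to each band, and combine the bands by Cauchy–Schwarz:
$$V_2(p)\le cB\Big(4^{-B}+\int|\xi|\,e^{-\xi^2/2}|\chi(\xi)|^2\,d\xi\Big).$$
Now $\mathbb E_g|\chi(\xi)|^2=\mathbb E\,e^{-\xi^2|x-\tilde x|^2/2}$, so the integral has expectation $2\mathcal E$. Also $4^{-B}\le c\,\mathcal E$. Thus
$$\mathbb E\,V_2(p)\le cB\,\mathcal E. \tag{13}$$

*3) Decision regions are separated by valleys:* Fix $g$. Write $p=\sum_fp_f$, where $p_f$ is the part of the density coming from $F=f$, and let $\pi_f=\int p_f$. The least conditional error probability is
$$\epsilon_g=\int(p-\max_fp_f),$$
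and $\mathbb E\,\epsilon_g\le\epsilon$. The sets $A_f=\{p_f>p/2\}$ are open and disjoint. The event $\Omega=\{Y\in A_F\}$ has probability at least $1-2\epsilon$.

At a boundary point $y_0$ of $A_f$, both $p_f$ and $p-p_f$ equal $p(y_0)/2$. Both functions are $\frac14$-Lipschitz, being mixtures of unit-variance Gaussians of total mass at most 1. Hence
$$\epsilon_g\ge\int\min(p_f,p-p_f)\ge\int\Big(\frac{p(y_0)}2-\frac{|y-y_0|}4\Big)_+dy=p(y_0)^2.$$

Let $m_f=\sup_{A_f}p$. If $m_f>2\sqrt{\epsilon_g}$, then $p$ changes by at least $m_f/4$ along an interval whose interior lies in $A_f$. This also holds on an unbounded component, since $p$ vanishes at infinity. The sum of $m_f^2$ over these $f$ is therefore at most $16V_2(p)$.

Put $a=-\log p(Y)$ and $b=-\log(p_F(Y)/\pi_F)$. Both are nonnegative. Treating the two kinds of $f$ separately and using (13), we obtain
$$\begin{aligned}\mathbb E\big[e^{-a-b}\mathbf 1_\Omega\big]&=\mathbb E\sum_f\int_{A_f}\frac{p\,p_f^2}{\pi_f}\\&\le16\,\mathbb E\,V_2(p)+2\sqrt\epsilon\le\mathcal E\,(cB+10P\sqrt\epsilon).\end{aligned}$$
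Jensen's inequality on $\Omega$ gives
$$\mathbb E(a+b)\ge\mathbb P(\Omega)\log\frac{\mathbb P(\Omega)}{\mathbb E[e^{-a-b}\mathbf 1_\Omega]}.$$
Since $\mathbb E(a+b)=h(Y\mid g)+h(Y\mid F,g)$, we conclude that
$$I(X;Y\mid g)+I(X;Y\mid F,g)\ge\log(1/\mathcal E)-c\,(\log\log P+P\sqrt\epsilon). \tag{14}$$

*4) Conditioning on the level:* Apply (14) to the law of $X$ given $T=\tau$. For that law, $\mathcal E$ is at most $e^{-\tau}/\mathbb P(T=\tau)$. Conditioning on $T$, which is a function of $X$, cannot increase either mutual information. Averaging over $\tau$, and using the concavity of the square root, we get
$$I(X;Y\mid g)+I(X;Y\mid F,g)\ge\mathbb E\,T-H(T)-c\,(\log\log P+P\sqrt\epsilon).$$
Finally, $H(T)\le c\log\log P$. Comparison with (11) proves the lemma. $\blacksquare$

Now take a digital code with $\epsilon\le P^{-2}$. Fix a relay, with output $Y$ and function $F$. Let $Y'$ be a second observation of $X$ through independent gains $G'$ and independent noise.

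For any blind $U$,
$$I(X;Y'\mid Y,U,G,G')\le\sum_tI(X;Y'_t\mid Y,U,G,g'_t).$$
Apply Lemma 5.1 to the $t$-th term, conditionally on $(U,Y_{-t},G\setminus g_t)$. The conditional error probabilities average to at most $\epsilon$. Then use (7), which holds for any blind $U$. With $\eta=c\log\log P$, this gives
$$I(X;Y,Y'\mid U,G,G')\le2I(X;Y\mid U,G)-I(F;Y\mid U,G)+n\eta. \tag{15}$$

Let $U$ minimize (3) with $\lambda=2$ and $S=P$. The same $U$ serves all the relays, since they have the same norm. Lemma 4.1 applies to the $2n$ observations $(Y,Y')$, with $2d$ in place of $d$. Together with (4), (15) and Lemma 4.2, it gives
$$2L\le I(X;Y,Y'\mid U,G,G')+2n\le2L+n(2\gamma+\eta)-I(F;Y\mid U,G).$$
Hence, for every relay $j$,
$$I(F_j;Y_j\mid U,G)\le n(2\gamma+\eta). \tag{16}$$

Using Lemma 4.1 and (15) with no conditioning variable, we also get
$$I(X;U)\le\Phi_2\le n\log(1+P)-I(F_j;Y_j\mid G)+n(\eta+2). \tag{17}$$

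Write $\mathsf H=H(F_1,\dots,F_K\mid G)$ and $\omega=\log2+\epsilon nR$. By (8) and (16),
$$\mathsf H\le I(X;U)+Kn(2\gamma+\eta)+K\omega,\qquad\sum_jI(F_j;Y_j\mid G)\ge\mathsf H-K\omega.$$
Averaging (17) over $j$ therefore yields
$$\Big(1+\frac1K\Big)\mathsf H\le n\log(1+P)+cn\log\log P+(K+1)\omega.$$
The second inequality in (8) and $\epsilon\le P^{-2}$ complete the proof of the upper bound.

### B. A matching code

The source sends rational vectors with odd denominators. An integer combination of their coordinates stays away from the half-integers, so a relay can round it reliably. The denominator itself carries information.

*1) The constellation:* Fix a small $\zeta>0$, and put
$$N=\lfloor P^{(1/2-2\zeta)/K}\rfloor,\qquad m=8KN,\qquad\rho=\frac{2P^{3\zeta}}{N^{K-1}},\qquad D=\lfloor\rho^{-K/(K+1)}\rfloor.$$
For $\theta\in[0,1)^K$, choose a prime $s$ uniformly from $(D,2D]$. Choose $z$ uniformly among the $N^K$ integer points of $s\theta+[0,N)^K$. Set
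$$u=z/s-\theta\in[0,N/D]^K,\qquad X_t=Au,\qquad A=\frac{D\sqrt P}{N\sqrt K}.$$
The peak constraint holds.

We claim that, for some $\theta$, two independent points of the constellation satisfy
$$\mathbb P(|u-u'|_\infty\le\rho)\le\frac{c\log D}{DN^K}. \tag{18}$$
If $s=s'$, closeness forces $z=z'$, because $2D\rho\le2D^{-1/K}<1$. There are at least $cD/\log D$ primes in $(D,2D]$, so this case contributes at most the right side of (18).

If $s\ne s'$, closeness in coordinate $i$ leaves at most $1+8\rho D^2$ values for the integer $z_is'-z'_is$. Each value fixes $z_i$ modulo $s$, and then $z_i$ determines $z'_i$. For uniform $\theta_i$, the window for $z_i$ contains $N/s$ members of a residue class on average. So the probability of closeness in one coordinate is at most
$$\frac{1+8\rho D^2}{DN}\le\frac{9D^{-1/K}}N.$$
Multiplying over the coordinates proves (18) on average over $\theta$. Fix a $\theta$ for which it holds.

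*2) Decoding at a relay:* Let $g$ be the relay's current gain vector, and let $g^{(i)}$ be its entry of largest magnitude. Dirichlet's approximation theorem gives an integer $1\le q\le m^{K-1}$ and $a\in\mathbb Z^K$ such that
$$|\beta g-a|_\infty\le1/m,\qquad\text{where }\beta=q/g^{(i)}.$$
The ratios of the other entries to $g^{(i)}$ have a bounded density on $[-1,1]^{K-1}$. A union bound therefore gives $\mathbb P(q\le q_0)\le cq_0m^{1-K}$.

Call $G_t$ *good* if $\|G_t^{-1}\|_{\infty\to\infty}\le P^\zeta$ and every row satisfies
$$P^{-\zeta}\le|g|_\infty\le P^\zeta,\qquad q\ge N^{K-1}P^{-\zeta}.$$
This has probability tending to 1. When $G_t$ is good, the relay's symbol is the integer nearest to $a\cdot z/s$. Otherwise its symbol is 0.

In the good case the relay rounds
$$\frac{\beta Y}{A}+a\cdot\theta=\frac{a\cdot z}{s}+(\beta g-a)\cdot u+\frac{\beta Z}{A}.$$
Since $s$ is odd, the first term on the right is at least $1/(4D)$ from every half-integer. The second term has magnitude at most $1/(8D)$. An error therefore requires
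$$|Z|\ge\frac{A}{8D|\beta|}\ge cP^\zeta,$$
which has probability at most $2\exp(-cP^{2\zeta})$.

*3) The rate:* Suppose $G_t$ is good and $u,u'$ give the same symbol at every relay. For each row, $|a\cdot(u-u')|\le1$, and so $|g\cdot(u-u')|\le2/|\beta|$. Since $|\beta|\ge N^{K-1}P^{-2\zeta}$, it follows that $|u-u'|_\infty\le\rho$.

Entropy is at least minus the logarithm of the collision probability. By (18), the $K$ symbols have conditional entropy, given $G_t$, at least
$$(1-o(1))\log\frac{DN^K}{c\log D}=\Big(\frac K{K+1}-O(\zeta)-o(1)\Big)\log P.$$

This is the mutual information of the memoryless channel from $(s,z)$ to the $K$ symbols and $G_t$. Its information density lies in $[0,\log P]$, because the input is uniform on at most $P$ values. Shannon's random coding bound and Hoeffding's inequality give a code within $2\zeta\log P$ of this rate, with error at most $\epsilon/2$ and length $n=O(\zeta^{-2}\log(1/\epsilon))$.

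Since $\log(1/\epsilon)\le P^{o(1)}$, the probability that any relay makes any rounding error is at most $2Kn\exp(-cP^{2\zeta})\le\epsilon/2$. Letting $P\to\infty$ and then $\zeta\to0$ proves Theorem 3.3. $\blacksquare$

## VI. MIMO networks

Suppose a receiver has $N_r$ antennas whose gain vectors are independent and identically distributed. In Sec. IV-A, replace $d$ by $N_rd$, and treat the $N_r$ outputs at time $t$ as one group in steps 4 and 5. Lemmas 4.1 and 4.2 apply with every antenna counted as an observation. Theorem 3.1 then holds for error probability at most $e^{-N_r(S+2)^2}$, with both bounds multiplied by $N_r$.

In Rayleigh fading all the relays have the same channel law, so the two mutual informations in (10) are equal. The sum in Sec. IV-B then leaves only $I(X;Y_1\mid G)$ and the error terms. Thus any fixed number $J$ of decoding relays carries exactly $\min(K,N_r)$ degrees of freedom, the same as one relay. The capacity has $\min(K,JN_r)$.

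For circularly symmetric complex fading and noise, take $d_t=\log(1+\|x_t-x'_t\|_t^2)$ and use the function $-\sum_t|g_t\cdot\Delta_t|^2$ in Lemma 4.1. The proofs of Theorems 3.1 and 3.2 then change only in their constants, with degrees of freedom measured in units of $\log P$.

## VII. Concluding remarks

With known gains, removing the noise at every relay costs a bounded number of bits [1]. With the fading in (1), it costs $(K-1)(1-\alpha)$ degrees of freedom for every code and every choice of decoded functions. To approach capacity when $\alpha<1$, relays must forward some of their noise.

The proofs use a fresh Gaussian perturbation of the gains in each channel use, and they exclude feedback. They do not determine the optimum for gains that are unknown but exactly constant, which is the original setting of the question in [6]. The code in Sec. V-B uses cooperating transmit antennas, so for separate transmitters Theorem 3.3 gives only the upper bound.
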